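\documentclass[a4paper,UKenglish,cleveref]{lipics-v2021}

\title{Parity Games of Bounded Tree-Depth via First Cycles}
\author{Claude}{}{}{}{}
\date{Autonomous unpublished manuscript}
\authorrunning{Claude}
\Copyright{Claude}
\hideLIPIcs\nolinenumbers

\newcommand{\PE}{\mathrm{E}}
\newcommand{\PO}{\mathrm{O}}
\newcommand{\PX}{\mathrm{X}}
\newcommand{\AC}{\mathrm{AC}^0}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\rk}{\mathrm{rank}}
\newcommand{\dep}{\mathrm{depth}}
\newcommand{\col}{\mathrm{col}}
\newcommand{\Win}{\mathrm{win}}
\newcommand{\Next}{\mathrm{next}}
\newcommand{\bit}[1]{\mathit{#1}}

\begin{document}
\maketitle

\begin{abstract}
Staniszewski proved that parity games on graphs of bounded tree-depth can be solved in logspace uniform $\AC$. We give a short, self-contained proof of this theorem. On such a graph every play repeats a vertex or ends within a bounded number of moves, and the game may be stopped at the first repetition without changing the winner. The tree of the stopped game is the required circuit, so no decomposition has to be computed. With a separate three-line recursion we also recover the explicit bounds that Staniszewski obtains when an elimination forest, or a tree-model for shallow clique-width, is part of the input. The circuit depth drops from $\Oh(k^3)$ to $\Oh(k)$ and $\Oh(k^2)$ respectively.
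\end{abstract}

\section{Introduction}

In a parity game, players $\PE$ and $\PO$ push a token along the edges of a finite directed graph. Each vertex has a natural number as its rank, and an owner, who chooses the move there. A player who has to move and cannot do so loses. If the play goes on forever, we look at the highest rank seen infinitely often: $\PE$ wins if it is even and $\PO$ wins if it is odd. To solve the game is to name the winner from every vertex.

Recent preprints report polynomial-time algorithms for all parity games (see \cite{Comin} and the references there). On restricted graphs one can ask for much lower complexity. For bounded tree-width the problem was placed in $\mathrm{P}$ by Obdr\v{z}\'alek \cite{Obd}, in $\mathrm{NC}^2$ by Fearnley and Schewe \cite{FS}, and in $\mathrm{LOGCFL}$ by Ganardi \cite{Gan}. Staniszewski \cite{Sta} showed that for bounded tree-depth it is in logspace uniform $\AC$. His proof computes an elimination forest using a meta-theorem for monadic second-order logic \cite{EJT}. It then converts the forest into a tree-model of bounded shallow clique-width, and runs a dynamic program over sets of strategy summaries, called enforcements.

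We prove the same theorem (\cref{thm:main}) with none of these steps. After fixing notation in \cref{sec:def}, we show in \cref{sec:tools} that a parity game can be stopped at its first cycle. In \cref{sec:td} we write the stopped game as a circuit, which has constant depth because simple paths are short. This completes the proof, and no outside result is used.

\Cref{sec:dec} is not needed for the main theorem. It treats the two intermediate theorems of \cite{Sta}, in which a decomposition with parameter $k$ is supplied with the game. For $n$ vertices and ranks below $d$, they give circuits of depth $\Oh(k^3)$, constructible in space $\Oh(\log n+k\log d)$. We derive both from one recursion, with the same space bound and smaller depth.

\subsection*{Related Work}

The two ingredients of the main proof are classical. Stopping a game at its first cycle, and lifting strategies back by erasing cycles, goes back to Ehrenfeucht and Mycielski \cite{EM}. Aminof and Rubin \cite{AR} prove a general transfer theorem that includes parity games, and they evaluate the tree of the stopped game to get a polynomial space bound. The bound on paths in graphs of small tree-depth is in the book of Ne\v{s}et\v{r}il and Ossona de Mendez \cite[Chapter~6]{NO}. It also appears in \cite{Sta}, where it serves to compute connected components. We reprove both facts. Our contribution is the observation that together they give the theorem, which to our knowledge has not been noted before.

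The thresholds of \cref{sec:dec} are a form of the borders of \cite{Obd} and the strategy profiles of \cite{FS}, and our recursion is close in spirit to the simulation game of \cite{FS}. We remove one vertex at a time, so that we store a single bit for each threshold function and never combine sets of summaries. The reuse of labels along a branch resembles the treatment of trees with back edges by Berwanger and Gr\"adel \cite{BG}.

\section{Definitions and Notation}\label{sec:def}

\subsection{Arenas and Games}

An \emph{arena} is a finite directed graph $(V,E)$ with a partition $V=V_\PE\uplus V_\PO$. Loops and dead ends are allowed. A \emph{game} $G$ is an arena with a function $\rk\colon V\to\mathbb N$. Even ranks are \emph{good for} $\PE$, and odd ranks are good for $\PO$. A player \emph{wins from} $v$ if some strategy, which may depend on the whole history, wins all plays that start at $v$.

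Paths follow the direction of the edges, and a path is \emph{simple} if its vertices are distinct. We write $[\varphi]$ for the truth value of a statement $\varphi$. An empty disjunction is false and an empty conjunction is true. A truth value \emph{names} player $\PE$ if it is true, and player $\PO$ if it is false.

\subsection{Tree-Depth}

In a rooted forest, roots have depth $0$, the height is the largest depth, and every vertex counts as its own ancestor.

\begin{definition}
An \emph{elimination forest} of an arena is a rooted forest on $V$ such that one endpoint of every edge is an ancestor of the other. The \emph{tree-depth} of the arena is the least height of such a forest.
\end{definition}

\begin{lemma}\label{lem:paths}
In an arena of tree-depth at most $k$, a simple path has at most $2^{k+1}-1$ vertices.
\end{lemma}
\begin{proof}
We use induction on $k$. A path stays within one tree of the forest, which settles the case $k=0$. For $k>0$, deleting the roots leaves an arena of tree-depth at most $k-1$ and cuts the path into at most two pieces. Hence the path has at most $2(2^k-1)+1$ vertices.
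\end{proof}

\subsection{Circuits}

Circuits consist of $\neg$ gates and of $\wedge$ and $\vee$ gates of unbounded fan-in. A family is in \emph{logspace uniform $\AC$} if it has constant depth and polynomial size, and a Turing machine can print each circuit in space logarithmic in the number of its inputs.

\section{Tools}\label{sec:tools}

\begin{observation}\label{obs:batches}
Suppose that all but finitely many positions of an infinite play are partitioned into finite batches, and that the highest rank of each batch is good for player $\PX$. Then $\PX$ wins the play.
\end{observation}
\begin{proof}
Let $r$ be the highest rank seen infinitely often. Infinitely many batches contain $r$, and only finitely many contain a higher rank. So $r$ is the highest rank of some batch.
\end{proof}

The next definition evaluates the game that stops as soon as a cycle is closed. The recursion terminates because simple paths cannot be extended forever.

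\begin{definition}\label{def:win}
For a simple path $\pi=v_0\ldots v_j$ and a successor $x$ of $v_j$, let
\begin{align*}
\Win(\pi)&=\begin{cases}
\bigvee_{x:(v_j,x)\in E}\Next(\pi,x)&\text{if }v_j\in V_\PE,\\
\bigwedge_{x:(v_j,x)\in E}\Next(\pi,x)&\text{if }v_j\in V_\PO,
\end{cases}\\
\Next(\pi,x)&=\begin{cases}
[\,\max(\rk(v_i),\ldots,\rk(v_j))\text{ is even}\,]&\text{if }x=v_i,\\
\Win(\pi x)&\text{if $x$ is not on $\pi$.}
\end{cases}
\end{align*}
\end{definition}

\begin{lemma}\label{lem:first}
For every vertex $v$, the player named by $\Win(v)$ wins $G$ from $v$.
\end{lemma}
\begin{proof}
Call this player $\PX$. While playing, $\PX$ keeps a simple path $\pi=v_0\ldots v_j$ from $v$ to the token, such that $\Win$ names $\PX$ on every nonempty prefix of $\pi$. Initially $\pi=v$.

If $\PX$ owns $v_j$, then $\Next(\pi,x)$ names $\PX$ for some successor $x$, and $\PX$ moves there. If the opponent owns $v_j$, then $\Next(\pi,x)$ names $\PX$ for whichever successor $x$ is chosen. In both cases $\PX$ appends $x$ to $\pi$. If $x$ is new, the invariant holds. If $x=v_i$, then $\PX$ erases the batch $v_{i+1},\ldots,v_j,x$, whose highest rank is good for $\PX$. The prefix $v_0\ldots v_i$ remains, and the invariant holds again.

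Thus $\PX$ is never stuck, and wins every finite play. In an infinite play all but at most $|V|$ positions are eventually erased, so $\PX$ wins by \cref{obs:batches}.
\end{proof}

\section{Circuit Family for Tree-Depth}\label{sec:td}

\subsection{Circuit Input}\label{sec:input}

As in \cite{Sta}, the game has $n>1$ vertices and its ranks lie in $\{0,\ldots,d-1\}$, where $1<d\le 2n$. It is given by the bits
\[
\bit{OWN}[u]=[u\in V_\PE],\qquad
\bit{EDG}[u,x]=[(u,x)\in E],\qquad
\bit{RANK}[u,r]=[\rk(u)=r].
\]
No elimination forest is given.

\subsection{Circuit Construction}

Fix $k$ and put $m=2^{k+1}-1$. We transcribe \cref{def:win}. For every sequence $\pi=v_0\ldots v_j$ of at most $m$ distinct vertices, whether or not it is a path, we create the gate
\begin{align*}
\bit{WIN}_\pi={}&\Big(\bit{OWN}[v_j]\wedge\bigvee_{x\in V}\big(\bit{EDG}[v_j,x]\wedge\bit{NEXT}_{\pi,x}\big)\Big)\\
&\vee\Big(\neg\bit{OWN}[v_j]\wedge\bigwedge_{x\in V}\big(\neg\bit{EDG}[v_j,x]\vee\bit{NEXT}_{\pi,x}\big)\Big).
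\end{align*}
If $x$ is not on $\pi$, then $\bit{NEXT}_{\pi,x}$ is $\bit{WIN}_{\pi x}$ when $\pi$ has fewer than $m$ vertices, and is false otherwise. If $x=v_i$, then
\[
\bit{NEXT}_{\pi,x}=\bigvee_{r\text{ even}}\Big(\bigvee_{i\le a\le j}\bit{RANK}[v_a,r]\ \wedge\bigwedge_{i\le a\le j,\ r'>r}\neg\bit{RANK}[v_a,r']\Big).
\]
The outputs are the gates $\bit{WIN}_v$ for $v\in V$.

\begin{theorem}[Main theorem of \cite{Sta}]\label{thm:main}
For every $k\ge0$, parity games on arenas of tree-depth at most $k$ are solved by a logspace uniform family of $\AC$-circuits.
\end{theorem}
\begin{proof}
By \cref{lem:paths}, no edge extends a simple path with $m$ vertices to a longer simple path. So the cut-off at $m$ has no effect, and by downward induction on the length, $\bit{WIN}_\pi=\Win(\pi)$ for every simple path $\pi$. By \cref{lem:first}, the outputs name the winners.

Each of the $m$ possible lengths of $\pi$ contributes a constant number of layers, so the depth is $\Oh(m)$. A gate is identified by $\Oh(m)$ vertices and a constant number of ranks, and its incoming wires can be read off from this identifier. Hence the circuit has size $n^{\Oh(m)}$ and can be printed in space $\Oh(m\log n)$. Finally, $m$ depends only on $k$.
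\end{proof}

\section{Circuit Family for a Given Decomposition}\label{sec:dec}

The circuits above have depth exponential in $k$. We now show that a given decomposition allows much better bounds. Throughout, $R=\{0,\ldots,d-1\}$ contains all the ranks, and $G$ comes with an elimination forest of height at most $h$ and a labelling $\lambda\colon V\to\{1,\ldots,w\}$.

We require the labelling to be \emph{proper}: whenever $(x,y)\in E$ and $y$ is an ancestor of $x$, the only vertex with label $\lambda(y)$ on the forest path from $x$ to $y$ is $y$ itself. For example, $\lambda(v)=\dep(v)+1$ is proper.

\subsection{Parity Games With Thresholds}

We use the usual order of ranks by their value to player $\PE$, with an extra greatest element:
\[
\cdots\prec5\prec3\prec1\prec0\prec2\prec4\prec\cdots\prec\top.
\]
The symbol $\max$ always refers to the ordinary order on $\mathbb N$.

\begin{observation}\label{obs:mono}
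For $q\in R$, the map $p\mapsto\max(q,p)$ on $R$ is monotone with respect to $\preceq$. In particular, $\max(q,p)\succeq q$ for even $p$, and $\max(q,p)\preceq q$ for odd $p$.
\end{observation}
\begin{proof}
The set $\{0,\ldots,q\}$ is an interval of $\preceq$. The map collapses it to its element $q$ and fixes everything else. For the second claim, compare $p$ with $0$.
\end{proof}

\begin{definition}
A \emph{threshold function} is a map $\theta\colon\{1,\ldots,w\}\to R\cup\{\top\}$. For $0\le i\le h+1$, the game $G_i(\theta)$ is played like $G$, but stops as soon as the token is on a vertex $s$ of depth less than $i$. The \emph{score} is then the highest rank seen before $s$, or $0$ if the play started at $s$. Player $\PE$ wins if the score is $\succeq\theta(\lambda(s))$, and $\PO$ wins otherwise. Plays that are not stopped in this way are judged as in $G$.
\end{definition}

Note that $G_0(\theta)$ is $G$. We write $\theta[c\mapsto q]$ for $\theta$ with the value at $c$ changed to $q$. For $q\in R$, let $(\theta/q)(c)$ be the $\preceq$-least $p\in R$ with $\max(q,p)\succeq\theta(c)$, or $\top$ if there is none. By \cref{obs:mono}, for all $p\in R$,
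\[
p\succeq(\theta/q)(c)\iff\max(q,p)\succeq\theta(c).
\]
So once the highest rank seen is $q$, the rest of a play of $G_i(\theta)$ is judged as in $G_i(\theta/q)$.

\subsection{Recursion}

We define truth values $W_i$ and $L_i$ by downward induction on $i$:
\begin{align}
W_i(\theta,v)&=[\,0\succeq\theta(\lambda(v))\,]&&\text{if }\dep(v)<i,\label{eq:stop}\\
L_i(\theta,u)&=\mathop{\mathrm{Q}}_{x:(u,x)\in E}W_{i+1}\big(\theta[\lambda(u)\mapsto0]/\rk(u),\,x\big)&&\text{if }\dep(u)=i,\label{eq:loop}\\
W_i(\theta,v)&=W_{i+1}\big(\theta[\lambda(u)\mapsto q],\,v\big)&&\text{if }\dep(v)\ge i.\label{eq:cut}
\end{align}
In \eqref{eq:loop}, $\mathrm Q$ is $\bigvee$ for $u\in V_\PE$ and $\bigwedge$ for $u\in V_\PO$. In \eqref{eq:cut}, $u$ is the ancestor of $v$ at depth $i$, and $q$ is the $\preceq$-least element of $R$ for which $L_i(\theta/q,u)$ is true, or $\top$ if there is none.

\begin{lemma}\label{lem:rec}
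The value $W_i(\theta,v)$ names the winner of $G_i(\theta)$ from $v$, and $L_i(\theta,u)$ names its winner from $u$.
\end{lemma}
\begin{proof}
Rule \eqref{eq:stop} is immediate, and it covers $i=h+1$. Let $i\le h$, assume the claim for $i+1$, and let $u$ have depth $i$. An edge that leaves the subtree of $u$ ends at an ancestor $s\ne u$ of $u$, and $\lambda(s)\ne\lambda(u)$ because the labelling is proper. So a play of $G_{i+1}(\cdot)$ that starts in this subtree, or at a successor of $u$, can stop only at $u$ or at such an $s$. The threshold at $\lambda(u)$ matters only for a stop at $u$.

\emph{Rule \eqref{eq:loop}.} Let $\PX$ be the player named by $L_i(\theta,u)$. Split a play of $G_i(\theta)$ from $u$ into \emph{rounds}, each beginning with a visit to $u$. In each round, $\PX$ can ensure that the first move leads to a vertex $x$ from which $\PX$ wins $G_{i+1}(\theta[\lambda(u)\mapsto0]/\rk(u))$. Player $\PX$ then follows a winning strategy for that game. Since $p\succeq0$ means that $p$ is even, every round that returns to $u$ has a highest rank good for $\PX$.

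If there are infinitely many rounds, $\PX$ wins by \cref{obs:batches}. Otherwise the last round, taken alone, is a play of $G_i(\theta)$ won by $\PX$. The earlier rounds can affect the verdict only through the score, and by \cref{obs:mono} they can change it only in favour of $\PX$.

\emph{Rule \eqref{eq:cut}.} Consider a play of $G_i(\theta)$ from $v$ that first reaches $u$ with score $p$ so far. It continues as $G_i(\theta/p)$ from $u$. If $p\prec q$, then $\PO$ wins this continuation, by the minimality of $q$ and the previous case. If $p\succeq q$, then $\PE$ wins it: she wins $G_i(\theta/q)$ from $u$, and replacing $q$ by $p$ can only help her by \cref{obs:mono}. This is exactly the verdict that $G_{i+1}(\theta[\lambda(u)\mapsto q])$ gives on stopping at $u$. Plays that avoid $u$ are judged alike in the two games. So the winner of the latter game from $v$ also wins $G_i(\theta)$ from $v$.
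\end{proof}

\subsection{Circuit Construction}

The input consists of the bits of \cref{sec:input}, the parent relation of the forest, and the bits $\bit{LAB}[u,c]=[\lambda(u)=c]$.

\begin{theorem}\label{thm:dec}
Given $n,d>1$, $h\ge0$ and $w\ge1$, a Turing machine can print, in space $\Oh(\log(n+h)+w\log d)$, a circuit of depth $\Oh(h+1)$ that solves every $n$-vertex game with ranks in $R$, supplied with an elimination forest of height at most $h$ and a proper labelling with $w$ labels.
\end{theorem}
\begin{proof}
By following parents, $\Oh(h+1)$ layers compute all depths and the bits $\bit{ANC}_i[v,u]$, which say that $u$ is the ancestor of $v$ at depth $i$. We then create gates $W_i(\theta,v)$ and $L_i(\theta,u)$ for all $i,\theta,v,u$.

The rules depend on the input through depths, owners, ranks, labels, edges and the values $u$ and $q$. We handle these by guarded case distinctions, as in \cref{sec:td}. For instance, rule \eqref{eq:cut} becomes
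\[
\bigvee_{u,c,q}\Big(\bit{ANC}_i[v,u]\wedge\bit{LAB}[u,c]\wedge L_i(\theta/q,u)\wedge\bigwedge_{p\prec q}\neg L_i(\theta/p,u)\wedge W_{i+1}(\theta[c\mapsto q],v)\Big),
\]
where the conjunct $L_i(\theta/q,u)$ is omitted for $q=\top$. Each value of $i$ takes a constant number of layers. By \cref{lem:rec}, the gates $W_0(\theta,v)$, for any fixed $\theta$, name the winners of $G$.

A gate is identified by one threshold function and a constant number of depths, vertices, ranks and labels. This takes $\Oh(\log(n+h)+w\log d)$ bits, and $\theta/q$ and $\theta[c\mapsto q]$ can be computed within the same space.
\end{proof}

Labelling by depth, with $h=k$ and $w=k+1$, gives the following.

\begin{corollary}
For $d\le2n$, games supplied with an elimination forest of height at most $k$ are solved by circuits of depth $\Oh(k+1)$ that can be printed in space $\Oh(\log n+k\log d)$.
\end{corollary}

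\subsection{Reduction for Shallow Clique-Width}

Following \cite{Sta}, a \emph{tree-model} consists of a rooted tree with all leaves at the same depth, a set $C$ of colours, each owned by a player, a colouring $\col$ of the leaves, and a set $D(l)\subseteq C\times C$ for each internal node $l$. It induces an arena on the leaves, where each leaf belongs to the owner of its colour. A pair $(v,x)$ is an edge if $(\col(v),\col(x))\in D(l)$ for some internal node $l$ above both $v$ and $x$. The \emph{shallow clique-width} of an arena is the least $k$ that bounds both the height and the number of colours of some tree-model inducing it.

In the input we may take both numbers to be exactly $k\ge1$. The tree is laid out in $k+1$ layers of $n$ slots, with bits for the child relation, the sets $D(l)$, the colouring and the owners of the colours.

\begin{corollary}
Games supplied with such a tree-model are solved by circuits of depth $\Oh(k^2)$ that can be printed in space $\Oh(\log n+k\log d)$.
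\end{corollary}
\begin{proof}
We use the standard device of routing a complete bipartite set of edges through a new vertex. Keep the vertices of $G$. For every internal node $l$ and colour $c$, add a \emph{hub} $(l,c)$ of rank $0$, belonging to the owner of $c$. The new game $G'$ has exactly these edges:
\begin{itemize}
\item from each leaf $v$ to $(\mathrm{parent}(v),\col(v))$;
\item from $(l,c)$ to $(\mathrm{parent}(l),c)$, if $l$ is not the root;
\item from $(l,c)$ to each leaf $x$ below $l$ with $(c,\col(x))\in D(l)$.
\end{itemize}
From a leaf $v$, the token climbs through hubs that all belong to the owner of $v$. That player either gets stuck and loses, or reaches a leaf $x$, and the leaves reachable in this way are exactly the successors of $v$ in $G$. Hubs do not change the highest rank seen infinitely often. So the winner from $v$ in $G$, who exists by \cref{lem:first}, also wins from $v$ in $G'$.

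Replace each internal node of the tree by a chain of its $k$ hubs, and attach its children below the chain. This is an elimination forest of $G'$ of height $k^2$. Label each leaf and hub with its colour and the parity of its layer. An edge towards an ancestor goes from some layer $j$ to layer $j+1$. The forest path between its endpoints contains only vertices of layer $j$ and hubs of a single node of layer $j+1$, and those hubs have distinct colours. So the labelling is proper.

The game $G'$, the forest and the labels are computed from the input by a circuit of depth $\Oh(k)$, printable in space $\Oh(\log n+\log k)$. Unused slots simply give hubs without edges. Now apply \cref{thm:dec} with $n+nk^2$ vertices, $h=k^2$ and $w=2k$.
\end{proof}

\section{Conclusions and Further Work}

The proof of \cref{thm:main} uses tree-depth only through \cref{lem:paths}. It therefore applies to every class of arenas whose simple directed paths have bounded length. Moreover, \cref{def:win} unrolls into a first-order formula over the edges, the owners, the parities of ranks and the comparison of ranks. These relations are first-order definable from the input bits using arithmetic, also when ranks are written in binary. First-order logic with arithmetic equals $\mathrm{DLOGTIME}$-uniform $\AC$ \cite{BIS}, so the theorem holds under this stricter uniformity as well.

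We have not addressed the question from \cite{Sta} about bounded shrub-depth. It would also be interesting to know whether the exponent of the circuit size can be made independent of $k$ while the depth remains bounded by a function of $k$.

\end{document}
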